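\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}

\title{Constrained Ramsey numbers of trees and paths:\\ a short proof of the tight bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constrained Ramsey number $f(\cS,P_t)$ is the number of vertices needed to force a monochromatic copy of $\cS$ or a rainbow $t$-vertex path in an arbitrarily edge-colored complete graph. For a tree $\cS$ on $s$ vertices, Gishboliner, Milojevi\'c, Sudakov, and Wigderson bounded it by $O_k(st\alpha_k(t))$ for every function $\alpha_k$ in the inverse Ackermann hierarchy. We give a short, self-contained proof of their theorem, which in fact yields $f(\cS,P_t)\leq 200st$. This is tight up to the constant and confirms the path case of a conjecture of Jamison, Jiang, and Ling.
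\end{abstract}

\section{Introduction}

Ramsey's theorem finds a large monochromatic clique in an edge-colored complete graph, provided that the number of colors is bounded. Without this proviso, two more patterns must be admitted. A graph is \emph{rainbow} if no two of its edges share a color. It is \emph{lexicographically colored} if its vertices can be ordered so that two edges share a color exactly when they have the same first endpoint. By the canonical Ramsey theorem of Erd\H os and Rado \cite{ER50}, every graph $H$ has a monochromatic, rainbow, or lexicographic copy in each edge-coloring of $K_N$, once $N$ is large enough. The least such $N$ is the \emph{Erd\H os--Rado number} $ER(H)$.

For trees the third pattern can be dropped, because a large lexicographic clique contains a rainbow copy of any given tree. Thus, for trees $\cS$ and $\cT$, there is a least $N$ for which no edge-coloring of $K_N$ avoids both a monochromatic $\cS$ and a rainbow $\cT$. This is the \emph{constrained Ramsey number} $f(\cS,\cT)$. When $\cS$ and $\cT$ have $s\geq3$ and $t\geq3$ vertices, Jamison, Jiang, and Ling \cite{JJL03} placed it between $\Omega(st)$ and $O(st\operatorname{diam}(\cT))$, and conjectured that it is always $O(st)$.

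Later work concentrated on the tree of largest diameter, the $t$-vertex path $P_t$. Wagner \cite{W06} obtained $f(\cS,P_t)=O(s^2t)$, and Loh and Sudakov \cite{LS09} obtained $f(\cS,P_t)=O(st\log t)$. The best bound we know of is due to Gishboliner, Milojevi\'c, Sudakov, and Wigderson \cite{GMSW25}; see also the recent account in \cite{LL25}. To state it, let $\alpha_1(t)=\lceil t/2\rceil$, and for $k\geq2$ let $\alpha_k(t)$ count the iterations of $\alpha_{k-1}$ needed to get from $t$ to $1$.

\begin{theorem}[{\cite[Theorem 1.4]{GMSW25}}]\label{thm:GMSW}
For each $k\geq1$ there is a constant $A_k$ with $f(\cS,P_t)\leq A_kst\alpha_k(t)$ for all $s$-vertex trees $\cS$ and all $t\geq2$.
\end{theorem}

The proof in \cite{GMSW25} refines the median-order argument of Loh and Sudakov through an intricate induction on $k$. We replace both the median-order argument and this induction by two greedy procedures, and the factor $\alpha_k(t)$ disappears along with them.

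\begin{theorem}\label{thm:main}
If $\cS$ is a tree on $s$ vertices and $t\geq2$, then $f(\cS,P_t)\leq200st$.
\end{theorem}

Since $\alpha_k(t)\geq1$ for $t\geq2$, this gives Theorem~\ref{thm:GMSW} with $A_k=200$ for every $k$.

A standard coloring shows that the order $st$ is correct for $s,t\geq3$. Take $q$ disjoint sets $V_1,\dots,V_q$ of size $\lfloor(s-1)/2\rfloor$, and give the color $i+j\pmod q$ to every edge with ends in $V_i$ and $V_j$, where $i=j$ is allowed. A connected monochromatic subgraph meets at most two of the sets, so it has fewer than $s$ vertices. With $q=t-2$ there are too few colors for a rainbow $P_t$. With $s=t$ and $q=\lfloor t/2\rfloor-1$ there are also too few for a lexicographic $P_t$, which uses each color at most twice. Together with Theorem~\ref{thm:main}, this determines the order of the Erd\H os--Rado numbers of paths.

\begin{corollary}
We have $ER(P_t)=\Theta(t^2)$.
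\end{corollary}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. We prove the preliminaries, which are adapted from \cite{LS09}, in Section~\ref{sec:prelim}. The new lemma is in Section~\ref{sec:partition}, and the rainbow path is built in Section~\ref{sec:end}.

\section{Monochromatic trees and rainbow paths}\label{sec:proof}

Theorem~\ref{thm:main} is trivial for $s=1$, so let $s,t\geq2$ and put $N=200st$. We assume for the whole section that $c$ is an edge-coloring of $K_N$ with neither a monochromatic $\cS$ nor a rainbow $P_t$, and we work towards a contradiction.

We keep the outer framework of Loh and Sudakov \cite{LS09}, who in turn built on Wagner \cite{W06}. It produces a rainbow path by linking many short paths, each consisting of a so-called rogue edge followed by a directed path. The difficulty is that the rogue edges must have different colors. In \cite{LS09,GMSW25} these edges are selected first, and most of the effort goes into growing long directed paths out of them. We proceed in the opposite order. We first find tournaments $T_1,T_2,\dots$ such that \emph{every} vertex of $T_j$ lies on rogue edges of $\Omega(j)$ different colors. A rogue edge of a new color is then available wherever the path in $T_j$ begins.

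We need two facts about a tournament on $m\geq1$ vertices.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Some vertex has out-degree at least $(m-1)/2$.
\item\label{T2} There is a directed Hamiltonian path.
\end{enumerate}
The first follows by averaging. The second is R\'edei's theorem \cite{R34}: pick any vertex and, using induction, precede it by a path through its in-neighbors and follow it by a path through its out-neighbors.

\subsection{Two preliminary lemmas}\label{sec:prelim}

The absence of a monochromatic $\cS$ is used only through the following standard consequence.

\begin{lemma}\label{lem:orient}
The edges of $K_N$ can be oriented so that every vertex has at most $s-1$ outgoing edges of each color.
\end{lemma}

\begin{proof}
The tree $\cS$ embeds greedily in any graph of minimum degree at least $s-1$. Hence every nonempty subgraph of a color class has a vertex of degree less than $s-1$. Within each color class, repeatedly choose such a vertex, orient its remaining edges away from it, and delete it.
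\end{proof}

We fix this orientation from now on. The next lemma is a pared-down form of \cite[Lemma 2.2]{LS09}. The longest-path argument is theirs, with vertices of large out-degree in place of their ``robust'' vertices.

\begin{lemma}\label{lem:labels}
There is a set $U$ of at least $39st$ vertices, and for each $x\in U$ a color $\lambda(x)$, called the \emph{label} of $x$, such that
\begin{enumerate}[label=(\roman*)]
\item each color is the label of at most $s$ vertices;
\item for all $x,y\in U$, possibly equal, at least $4t$ vertices $z\notin U$ satisfy $c(xz)=\lambda(x)$ and $c(yz)=\lambda(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices of out-degree at least $50st$. By \ref{T1}, any $100st+1$ vertices include a vertex of $Z$, so $|Z|\geq100st$. Let $P$ be a longest rainbow path ending in $Z$, where a single vertex counts as a path. Write $w\in Z$ for its last vertex and $R$ for its set of colors. Then $|R|<|V(P)|<t$.

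By Lemma~\ref{lem:orient}, at most $stN$ edges have a color in $R$. Call a vertex \emph{heavy} if it lies on at least $40st$ of these edges. There are at most $2stN/(40st)=10st$ heavy vertices. Let $U$ consist of the out-neighbors $x$ of $w$ which are not heavy, do not lie on $P$, and have $c(wx)\notin R$. Then
\[
|U|\geq50st-10st-t-(s-1)t=39st.
\]
Put $\lambda(x)=c(wx)$ for $x\in U$. Property (i) follows from Lemma~\ref{lem:orient}.

For $x\in U$, the path $Px$ is rainbow and longer than $P$, so $x\notin Z$. For $z\in Z\setminus V(P)$, the path $Pxz$ ends in $Z$ and is longer than $P$, so it is not rainbow. This means that $c(xz)\in R\cup\{\lambda(x)\}$. As $x$ is not heavy, $c(xz)=\lambda(x)$ holds for all but at most $40st$ vertices $z\in Z\setminus V(P)$. The number of vertices $z$ as in (ii) is therefore at least $100st-t-2\cdot40st\geq4t$.
\end{proof}

\subsection{Sets without rogue edges}\label{sec:partition}

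We borrow the word ``rogue'' from \cite{LS09}, with a slightly different meaning.

\begin{definition}
An edge $xy$ with $x,y\in U$ is \emph{rogue} if $\lambda(x)$, $\lambda(y)$ and $c(xy)$ are three different colors. For $v\in U$, let $d(v)$ be the number of rogue edges oriented away from $v$.
\end{definition}

The following lemma is the key to the proof. Its argument is a variant of the folklore greedy coloring of a digraph from lists of size $2d^+(v)+1$, where $d^+(v)$ is the out-degree of $v$.

\begin{lemma}\label{lem:partition}
There is a set of $3t$ vertices of $U$ with distinct labels, and a partition of it into possibly empty parts $T_0,T_1,\dots,T_r$, such that no $T_j$ spans a rogue edge and $d(v)\geq6sj$ for all $v\in T_j$.
\end{lemma}

\begin{proof}
Consider a table with $13s$ columns and with rows numbered $0,1,2,\dots$, in which a cell may hold any number of vertices. We claim that the vertices of any set $X\subseteq U$ can each be placed in a cell so that
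\begin{enumerate}[label=(\alph*)]
\item vertices in the same column have distinct labels;
\item every vertex $v$ in row $j$ has $d(v)\geq6sj$;
\item no cell contains both ends of a rogue edge.
\end{enumerate}
Here $d(v)$ is always computed in $U$.

We use induction on $|X|$, the empty set being trivial. In the digraph of rogue edges on $X$, the in-degrees and out-degrees have the same sum, so some $v\in X$ has in-degree at most its out-degree. This $v$ has at most $2d(v)$ rogue neighbors in $X$. Place $X\setminus\{v\}$ by induction. By Lemma~\ref{lem:labels}(i), at least $12s$ columns contain no vertex labeled $\lambda(v)$. Hence the number of cells where $v$ can go without violating (a) or (b) is at least
\[
12s\left(\left\lfloor\frac{d(v)}{6s}\right\rfloor+1\right)>2d(v).
\]
One of these cells contains no rogue neighbor of $v$. Placing $v$ there proves the claim.

Now take $X=U$. Some column holds at least $39st/(13s)=3t$ vertices. Keep exactly $3t$ of them, and let $T_j$ consist of those in row $j$.
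\end{proof}

\subsection{Building the path}\label{sec:end}

It remains to attach a rogue edge to each $T_j$ and to link the resulting paths. The linking, in Step~3 below, is that of \cite[Lemma 2.3]{LS09}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T_0,\dots,T_r$ from Lemma~\ref{lem:partition}. Two vertices $x,y\in T_j$ have different labels and do not form a rogue edge, so $c(xy)$ equals exactly one of their labels. Say that $x$ \emph{beats} $y$ if $c(xy)=\lambda(x)$. This makes each $T_j$ a tournament, which need not agree with the orientation of Lemma~\ref{lem:orient}. Directed paths in these tournaments are rainbow. In particular, \ref{T2} gives $|T_0|<t$, and so
\begin{equation}\label{eq:size}
|T_1|+\dots+|T_r|\geq2t.
\end{equation}

\medskip\noindent\textbf{Step 1: choosing the rogue edges.}
We process $j=1,\dots,r$ in order, maintaining a set $F$ of reserved colors. It is initially empty and gains at most three colors for each $j$. When we reach $j$, let $T_j'$ be the set of vertices of $T_j$ whose labels are not currently in $F$. If $T_j'$ is empty, we skip $j$. Otherwise, \ref{T1} gives a vertex $v_j\in T_j'$ and a set $B_j\subseteq T_j'$ of vertices beaten by $v_j$ with
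\begin{equation}\label{eq:half}
|B_j\cup\{v_j\}|\geq|T_j'|/2.
\end{equation}
Each color of $F$ appears on at most $s$ edges oriented away from $v_j$, and is the label of at most $s$ vertices. Since
\[
d(v_j)\geq6sj>2s\cdot3(j-1)\geq2s|F|,
\]
there is a rogue edge $v_ju_j$ with $c(v_ju_j)\notin F$ and $\lambda(u_j)\notin F$. Thus $\lambda(u_j)$, $c(u_jv_j)$ and $\lambda(v_j)$ are three different colors outside $F$. We add them to $F$.

\medskip\noindent\textbf{Step 2: forming short paths.}
From now on $F$ denotes the final set of reserved colors, and $J$ is the set of indices that were not skipped. For $j\in J$, apply \ref{T2} to list the vertices of $B_j$ whose labels are not in $F$ as $x_1,\dots,x_m$, with each one beating the next. Here $m=0$ is allowed. Set
\[
Q_j=u_j\,v_j\,x_1\cdots x_m.
\]
Since $v_j$ beats all of $B_j$, every edge of $Q_j$ after the first is colored by the label of its earlier endpoint.

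Consider the following list of colors: the labels of all vertices along the $Q_j$, together with the colors $c(u_jv_j)$, for $j\in J$. The entries $\lambda(u_j)$, $c(u_jv_j)$, $\lambda(v_j)$ run through $F$ without repetition. The remaining entries lie outside $F$, and are distinct because they are labels of distinct vertices of $T_1\cup\dots\cup T_r$. So the list has no repetitions, and in particular the $Q_j$ are vertex-disjoint paths in $U$. The set of colors on the list is
\[
L=F\cup\bigcup_{j\in J}\lambda(B_j).
\]
For every $j\geq1$, the set $L$ contains the labels of $T_j\setminus T_j'$, and for $j\in J$ it also contains those of $B_j\cup\{v_j\}$. By \eqref{eq:half}, it contains the labels of at least half of each of $T_1,\dots,T_r$. Hence $|L|\geq t$ by \eqref{eq:size}.

\medskip\noindent\textbf{Step 3: linking.}
Write $J=\{j_1,\dots,j_p\}$. Since the $T_j$ have $3t$ vertices in total, $p+1\leq4t$. By Lemma~\ref{lem:labels}(ii), we can therefore choose distinct vertices $z_0,\dots,z_p\notin U$ one at a time so that, in the path
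\[
z_0\,Q_{j_1}\,z_1\,Q_{j_2}\,z_2\cdots Q_{j_p}\,z_p,
\]
every edge between some $z_i$ and a vertex $x\in U$ has color $\lambda(x)$.

On this path, the edge just before $u_j$ has color $\lambda(u_j)$, and the edge just after any other vertex $x$ of $Q_j$ has color $\lambda(x)$. The only remaining edges are the rogue edges $u_jv_j$. The edge colors of the path are thus precisely the list from Step~2. So the path is rainbow and has $|L|\geq t$ edges, which contradicts our assumption on $c$.
\end{proof}

\end{document}
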